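\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[authoryear,round]{natbib}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MOM}{MOM}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Optimal Rates of Subspace Clustering for Every Power of the Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

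\begin{abstract}
We study subspace clustering, where a union of $k$ subspaces of dimension $j$ is fitted to $N$ independent observations in a separable Hilbert space and the loss is the $z$-th power of the distance. Bucarelli, Larsen, Schwiegelshohn and Toftrup asked for the optimal rate for all $k$, $j$ and $z$. Their upper bound is $j\sqrt{k/N}$, and their lower bound, proved for $z=2$, is $\sqrt{kj/N}$. We determine the rate, up to logarithmic factors, for every fixed $z>0$: over distributions on the unit ball whose optimal distortion is at most $\Delta\in[kj/N,1]$, the minimax excess distortion is $\sqrt{\Delta kj/N}$. The upper bound comes from a uniform inequality that holds for every distribution and does not involve the scale of the data. It also gives dimension-free coresets and a sub-Gaussian bound under $2z$ moments. The proof extends the random projection argument of Klochkov, Kroshnin and Zhivotovskiy from additive nets for points to multiplicative nets for subspaces.
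\end{abstract}

\section{Introduction}

Subspace clustering describes a distribution by a few low-dimensional linear pieces. Let $X$ have distribution $P$ on a separable Hilbert space $E$, and let $\LL_{k,j}$ be the family of unions of at most $k$ linear subspaces of dimension at most $j$. Given $z>0$, the \emph{distortion} of a set $A$ and the optimal distortion are
\[
D(A)=\E\dist(X,A)^z,\qquad D^*=\inf_{A\in\LL_{k,j}}D(A).
\]
The case $z=2$ is projective clustering, which for $k=1$ is principal component analysis. Small powers are used for their robustness: in the contamination model of \citet{LZ}, minimizers of $D$ recover the underlying subspaces when $z\le1$ and generally fail to do so when $z>1$. We observe an i.i.d.\ sample $X_1,\dots,X_N$ and look for $\hat A\in\LL_{k,j}$ with a small \emph{excess distortion} $D(\hat A)-D^*$. The bounds should not depend on the dimension of $E$. The best result we know of for general powers is the following.

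\begin{Theorem}[\citealp{BLST}]\label{thm:old}
Let $P$ be supported on the unit ball and let $z$ be a fixed positive integer. The excess distortion of the empirical minimizer is, with probability at least $1-\delta$,
\[
O\left(\sqrt{\frac{kj^2\log(jN)\log^3N}{N}}+\sqrt{\frac{\log(1/\delta)}{N}}\right).
\]
For $z=2$ there is a lower bound of order $\sqrt{kj/N}$.
\end{Theorem}

\citeauthor{BLST} ask for optimal bounds for all $k$, $j$ and $z$, and Theorem~\ref{thm:old} answers their question when $j$ and $z$ are constants. Some other cases are known. When the centers are points, the rate is $\sqrt{k/N}$ up to logarithms; see \citet{BLL}, \citet{FMN} and, for the sharpest upper bound for $k$-means, \citet{CLS}. For $z=2$, \citet{FMN} obtain $\sqrt{kj/N}$ up to logarithms from the identity
\begin{equation}\label{eq:lift}
\dist(x,U)^2=\|x\|^2-\langle \Pi_U,x\otimes x\rangle ,
\end{equation}
which is linear in the projector $\Pi_U$. Their upper bound extends to $z>2$ by contraction. For the robust powers this route is lossy.

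\begin{Example}\label{ex}
Let $x$ be a unit vector and let $U$ be a line at a small angle $\theta$ to $x$. The two terms in \eqref{eq:lift} cancel up to $\sin^2\theta$, while the loss is $\sin^z\theta$. To know the loss up to $t$, one must know the linear term up to $t^{2/z}$. For $z=1$ this turns an entropy bound of order $kj/t^2$ into $kj/t^4$, and the rate into $(kj/N)^{1/4}$.
\end{Example}

We prove that for every $z>0$, up to logarithmic factors and constants depending on $z$,
\begin{equation}\label{eq:goal}
D(\hat A)-D^*\lesssim\sqrt{\frac{D^*kj}{N}}+\frac{kj}{N}.
\end{equation}
This bound has the following features.
\begin{itemize}
\item The squared rate is linear in $j$, and non-integer powers, including $z<1$, are allowed.
\item It improves when the model fits well. The bounds cited above do not have this property, even for $z=2$.
\item It is optimal for every $z>0$. We know of no earlier lower bound of order $\sqrt{kj/N}$ for $z\ne2$.
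\end{itemize}

Our starting point is Lemma~3.6 of \citet{KKZ} on the covering numbers of the $k$-means class. Its proof takes a packing of the class, uses Fubini's theorem to find one Johnson--Lindenstrauss projection that preserves half of the packing, and counts in low dimension. Applied to a basis of $U$, this costs $j$ vectors of dimension about $j/t^2$ each. Applied to \eqref{eq:lift}, it meets the cancellation of Example~\ref{ex}.

We remove the cancellation before projecting. Each observation is split into a part in the span of $O(j\log N)$ sample points and a remainder that is no longer than a constant times its distance to $U$. The squared distance then becomes a sum of terms that are small enough to be sketched with a \emph{relative} error. Two projections are needed, one acting on vectors and one on operators. Together they leave about $j/t^2$ parameters. A splitting of this kind also appears in \citet{SW} and \citet{BLST}. There the span must be accurate, so its dimension grows with the precision. We need it only up to a constant factor.

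\subsection*{On flats and quadratic forms}

The argument applies to more than linear subspaces. Let $\mathcal Q_j$ be the family of functions
\begin{equation}\label{eq:q}
q(x)=\lambda\langle x-b,(I-T)(x-b)\rangle ,
\end{equation}
where $\lambda\ge0$, $b\in E$, and $T$ is a self-adjoint operator of rank at most $j$ with $0\preceq T\preceq I$. If $\lambda=1$ and $T$ is a projector, then $q$ is the squared distance to an affine flat. We write $\A_{k,j}$ for the unions of at most $k$ affine flats of dimension at most $j$.

A measurable $\rho\colon E\times[0,\infty)\to[0,1]$ is a \emph{loss of growth $z$} if it is non-decreasing in its second argument and
\[
\rho(x,ar)\le a^z\rho(x,r)\qquad\text{for all } a\ge1 .
\]
Examples are $\min\{1,r^z\}$ and, with $z=2$, Tukey's biweight. Given such a loss, put
\[
\G_k=\Big\{x\mapsto\min_{c\le k}\rho\big(x,\sqrt{q_c(x)}\big)\;:\;q_1,\dots,q_k\in\mathcal Q_j\Big\}.
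\]

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:ball} states \eqref{eq:goal} precisely and derives it from a uniform inequality for $\G_k$.
\item Section~\ref{sec:main} proves that inequality, applies it to coresets, and gives the matching lower bound.
\item Section~\ref{sec:heavy} treats affine flats and heavy-tailed distributions.
\item Section~\ref{sec:disc} discusses what remains open. The nets are constructed in the appendix.
\end{itemize}

\subsection*{Notation}

The symbol $\lesssim$ hides absolute constants only. We write $\ln$ for the natural logarithm and $\log x=\max\{\ln x,1\}$. Throughout, $N\ge2$, $k\ge1$, $j\ge0$, $\delta\in(0,1)$, and
\[
K=(1+z)^2k(j+1),\qquad \Gamma=K(\log N)^5+\log\tfrac1\delta .
\]
We use $Pg=\E g(X)$ and $P_Ng=\frac1N\sum_ig(X_i)$. The variables $\varepsilon_i$ are independent uniform signs. Operators carry the Hilbert--Schmidt inner product, with norm $\|\cdot\|_F$. Suprema are assumed to be measurable.

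\section{Bounded Case: Distributions on the Unit Ball}\label{sec:ball}

We begin with the setting of Theorem~\ref{thm:old}.

\begin{Theorem}\label{thm:ball}
Fix $z>0$ and let $P$ be supported on the unit ball. There is an estimator $\hat A\in\LL_{k,j}$ such that, with probability at least $1-\delta$,
\[
D(\hat A)-D^*\lesssim\sqrt{\frac{D^*\,\Gamma}{N}}+\frac{\Gamma}{N}.
\]
\end{Theorem}

\begin{framed}
\noindent\textbf{The estimator of Theorem~\ref{thm:ball}.} Take any
\[
\hat A\in\argmin_{A\in\LL_{k,j}}\ \frac1N\sum_{i=1}^N\dist(X_i,A)^z .
\]
\end{framed}

The minimum is attained, since the subspaces may be taken inside the span of the sample. The theorem is a consequence of the next inequality, in which nothing is assumed about $P$.

\begin{Theorem}\label{thm:unif}
For any distribution $P$ on $E$ and any loss of growth $z$, with probability at least $1-\delta$,
\[
\sup_{g\in\G_k}\big|\sqrt{Pg}-\sqrt{P_Ng}\big|\lesssim\sqrt{\frac{\Gamma}{N}} .
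\]
\end{Theorem}

\begin{Remark}
The supremum includes all centers $b$ and all scales $\lambda$ in \eqref{eq:q}. For instance, with Tukey's loss the bound holds simultaneously for all affine flats and all values of the tuning constant. If $E=\R^d$ and $j=d$, then $\mathcal Q_d$ consists of all squared Mahalanobis distances. A union of $k$ ellipsoids thus costs about $kd$ observations, although it has about $kd^2$ parameters.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
For $A\in\LL_{k,j}$ and $\|x\|\le1$ we have $\dist(x,A)\le1$. Hence $f_A=\dist(\cdot,A)^z$ agrees on the unit ball with a member of $\G_k$ for the loss $\min\{1,r^z\}$. Let $u\lesssim\sqrt{\Gamma/N}$ be the bound of Theorem~\ref{thm:unif}. On its event, for every $A\in\LL_{k,j}$,
\[
\sqrt{D(\hat A)}\le\sqrt{P_Nf_{\hat A}}+u\le\sqrt{P_Nf_A}+u\le\sqrt{D(A)}+2u .
\]
Take the infimum over $A$ and square.
\end{proof}

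\section{Relative Bounds Based on Multiplicative Nets}\label{sec:main}

We first show that, on a finite set, every subspace can be replaced by the span of a few points of the set at the price of a factor two in each distance.

\begin{Lemma}\label{lem:select}
Let $v_1,\dots,v_N\in E$ and let $U$ be a linear subspace of dimension at most $j$. There is $J\subset\{1,\dots,N\}$ with $|J|\le j(3+2\log_2N)$ such that $S=\operatorname{span}\{v_i:i\in J\}$ satisfies
\[
\dist(v_i,S)\le2\dist(v_i,U)\qquad\text{for all } i .
\]
\end{Lemma}

The next lemma is the core of the paper. The error is relative and is controlled at every point. No norm of the data or of the parameters appears.

\begin{Lemma}\label{lem:net}
Fix a loss of growth $z$, points $x_1,\dots,x_N\in E$ and $t\in(0,1]$. There is $\V_t\subset\R^N$ with
\[
\ln|\V_t|\lesssim\frac{K}{t^2}(\log N)^2\log\frac Nt
\]
such that for every $g\in\G_k$ some $v\in\V_t$ satisfies $|g(x_i)-v_i|\le t\big(g(x_i)+\frac1N\big)$ for all $i$.
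\end{Lemma}

Both lemmas are proved in the appendix. Chaining along these nets gives a self-normalized bound.

\begin{Lemma}\label{lem:chain}
Fix $x_1,\dots,x_N\in E$ and weights $F_1,\dots,F_N\ge0$. With probability at least $1-\delta$ over the signs, for all $g\in\G_k$,
\[
\Big|\sum_{i=1}^N\varepsilon_iF_i\,g(x_i)\Big|\lesssim\sqrt\Gamma\;B(g),\qquad\text{where}\quad B(g)^2=\sum_{i=1}^NF_i^2\Big(g(x_i)+\frac1N\Big)^2 .
\]
\end{Lemma}

\begin{proof}
Let $n=\lceil\log_2N\rceil$, $\mathcal W_0=\{0\}$, and $\mathcal W_s=\V_{2^{-s}}$ for $1\le s\le n$. Then $\ln|\mathcal W_s|\lesssim K4^s(\log N)^3$. By Hoeffding's inequality and the union bound, with probability at least $1-\delta$, for all $1\le s\le n$, $v\in\mathcal W_s$ and $v'\in\mathcal W_{s-1}$,
\[
\Big|\sum_i\varepsilon_iF_i(v_i-v_i')\Big|\lesssim\Big(\sum_iF_i^2(v_i-v_i')^2\Big)^{1/2}\sqrt{K4^s(\log N)^3+\log\tfrac1\delta}\,.
\]
Given $g$, let $v^s\in\mathcal W_s$ be its approximation at level $s$, with $v^0=0$. We have $|v_i^s-v_i^{s-1}|\le3\cdot2^{-s}(g(x_i)+1/N)$. Summing over $s$,
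\[
\Big|\sum_i\varepsilon_iF_iv_i^n\Big|\lesssim B(g)\Big(n\sqrt K(\log N)^{3/2}+\sqrt{\log\tfrac1\delta}\Big)\lesssim\sqrt\Gamma\,B(g).
\]
By the Cauchy--Schwarz inequality, the remainder satisfies $\sum_iF_i|g(x_i)-v_i^n|\le2^{-n}\sqrt N B(g)\le B(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
We use the symmetrization for relative deviations of \citet{VC}.

\textbf{Step 1.} Let $P_N'$ be the empirical measure of an independent sample $X_1',\dots,X_N'$. For fixed $g$ with $Pg>0$, we have $\Var g(X)\le Pg$ and therefore
\[
\E\big(\sqrt{P_N'g}-\sqrt{Pg}\big)^2\le\frac{\E(P_N'g-Pg)^2}{Pg}\le\frac1N .
\]
If $Pg=0$, the left side vanishes. So $|\sqrt{P_N'g}-\sqrt{Pg}|\le\sqrt{2/N}$ with probability at least $1/2$. Applying this conditionally on the first sample gives, for $u>0$,
\[
\mathbb P\Big(\sup_g\big|\sqrt{Pg}-\sqrt{P_Ng}\big|>u+\sqrt{2/N}\Big)\le2\,\mathbb P\Big(\sup_g\big|\sqrt{P_Ng}-\sqrt{P_N'g}\big|>u\Big).
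\]

\textbf{Step 2.} Put $W_g=\sum_i(g(X_i)+g(X_i'))$. Use $|\sqrt a-\sqrt b|\le|a-b|/\sqrt{a+b}$ when $W_g\ge1$, and the trivial bound otherwise. This gives
\[
\big|\sqrt{P_Ng}-\sqrt{P_N'g}\big|\le\frac1{\sqrt N}+\sqrt{\frac2N}\cdot\frac{\big|\sum_i(g(X_i)-g(X_i'))\big|}{\sqrt{W_g+1}} .
\]
Swapping $X_i$ and $X_i'$ does not change $W_g$. Hence the supremum of the last fraction keeps its law when the $i$-th summand is multiplied by $\varepsilon_i$. Apply Lemma~\ref{lem:chain} to each of the two samples, with $F_i=1$ and $\delta/4$ in place of $\delta$. In both cases $B(g)^2\le2(W_g+1)$, because $0\le g\le1$. So the supremum is $\lesssim\sqrt\Gamma$ with probability at least $1-\delta/2$, and Step~1 completes the proof.
\end{proof}

Since the bound is relative, it applies to sensitivity sampling \citep{LS,FL}. Let $\mathcal X\subset E$ be finite and let $\cost(A)=\sum_{x\in\mathcal X}\dist(x,A)^z$. Suppose that positive numbers $s(x)$ satisfy $\dist(x,A)^z\le s(x)\cost(A)$ for all $x\in\mathcal X$ and all $A$ in a family $\A\subset\A_{k,j}$. Put $\mathfrak S=\sum_xs(x)$.

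\begin{Corollary}\label{cor:coreset}
Let $\epsilon\in(0,1)$ and draw $X_1,\dots,X_N$ independently with probabilities $s(x)/\mathfrak S$. If $N\ge C\mathfrak S\Gamma/\epsilon^2$ for an absolute constant $C$, then with probability at least $1-\delta$, for all $A\in\A$,
\[
\Big|\frac{\mathfrak S}{N}\sum_{i=1}^N\frac{\dist(X_i,A)^z}{s(X_i)}-\cost(A)\Big|\le\epsilon\cost(A).
\]
\end{Corollary}

\begin{proof}
We may assume $\cost(A)>0$. Take the loss $\min\{1,r^z/s(x)\}$ and $\lambda=\cost(A)^{-2/z}$ in \eqref{eq:q}. The resulting $g\in\G_k$ equals $\dist(x,A)^z/(s(x)\cost(A))$ on $\mathcal X$, so $Pg=1/\mathfrak S$. Theorem~\ref{thm:unif} gives $|\sqrt{\mathfrak SP_Ng}-1|\le\epsilon/3$.
\end{proof}

Up to logarithms, $\mathfrak Sk(j+1)/\epsilon^2$ points therefore suffice. The classical analysis through the pseudo-dimension has an additional factor $\dim E$.

\subsection{A lower bound for every power}

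We now show that Theorem~\ref{thm:ball} cannot be improved beyond logarithmic factors.

\begin{Theorem}\label{thm:lower}
For every $z>0$ there are $c_z>0$ and an integer $M_z$ with the following property. Let $k,j\ge1$, $\dim E\ge M_zkj$ and $kj/N\le\Delta\le1$. For any estimator $\hat A$ with values in $\LL_{k,j}$ there is a distribution on the unit ball with $D^*\le\Delta$ and
\[
\E D(\hat A)-D^*\ge c_z\sqrt{\frac{\Delta kj}{N}} .
\]
\end{Theorem}

We first explain the construction. For $z>2$ the loss is strictly convex in the projector, so on orthogonal atoms it pays to serve every atom partially. A small change of the masses then has only a second order effect. We avoid this with $k$ orthogonal copies of the spiked model used in lower bounds for principal component analysis \citep{CMW}. Without the spike, all $j$-dimensional subspaces of a copy are equally good, and so the spike acts at first order. The new point is to show that sharing subspaces between copies never helps.

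\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{Step 1. The distributions.} The constants $M=M_z\ge5$ and $\beta_0\le1/2000$ are fixed below. Put
\[
d=Mj,\qquad\beta=\beta_0\sqrt{\frac{kj}{N\Delta}}\le\beta_0,\qquad\alpha=\frac{\beta}{1-\beta}\in[\beta,2\beta].
\]
For a $j$-dimensional subspace $V\subset\R^d$, let $Y$ be a centered Gaussian vector with covariance
\[
\tfrac1d(I-\beta\Pi_V)^{-1}=\tfrac1d(I+\alpha\Pi_V).
\]
Reweight its law by $\|y\|^z/Z$, where $Z=\E\|Y\|^z$, and let $Q_V$ be the image of the result under $y\mapsto y/\|y\|$. Take orthogonal copies $E_1,\dots,E_k$ of $\R^d$ in $E$ and subspaces $V_c\subset E_c$. Define
\[
P=(1-\Delta)\delta_0+\frac\Delta k\sum_{c=1}^kQ_{V_c}.
\]
Then $D^*\le\Delta$. Let $Y_c$ be the Gaussian vector of the $c$-th copy. By homogeneity, for $A\in\LL_{k,j}$,
\begin{equation}\label{eq:Dgauss}
D(A)=\frac{\Delta}{kZ}\sum_{c=1}^k\E\dist(Y_c,A)^z .
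\end{equation}

Call a random variable \emph{typical} if it lies between $\chi^2_{d-j}/d$ and $(1+2\beta_0)\chi_d^2/d$ in the stochastic order. The variable $\|Y\|^2$ is typical, and so is $\|(I-R)Y\|^2$ for any projector $R$ of rank $j$. As $M\to\infty$ and $\beta_0\to0$, every fixed real power of the two bounds tends to $1$ in $L_2$, uniformly in $j$. We can therefore fix $M$ and $\beta_0$, depending on $z$ only, so that
\begin{equation}\label{eq:typical}
\|\xi^a-1\|_{L_2}\le0.0005\qquad\text{for all typical }\xi\text{ and }a\in\{z/2-1,\ z/2\}.
\end{equation}

We use two facts about a non-negative quadratic form $u$ of a centered Gaussian vector. First, $\|u\|_{L_2}\le\sqrt3\,\E u$. So if $w$ is the minimum or the maximum of $\xi^{z/2-1}$ over two typical variables, then
\begin{equation}\label{eq:weight}
\E\big[|w-1|\,u\big]\le0.002\,\E u .
\end{equation}
Second, suppose $u=\sum_i\lambda_i\zeta_i^2$ with independent standard Gaussians $\zeta_i$ and $\sum_i\lambda_i=1$. Then $\E e^{-25u}=\prod_i(1+50\lambda_i)^{-1/2}\le51^{-1/2}$. By Markov's inequality and scaling, whenever $\E u>0$,
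\begin{equation}\label{eq:smallball}
\mathbb P(u\le\E u/50)\le\sqrt{e/51}<1/4 .
\end{equation}

\textbf{Step 2. One subspace per copy.} Let $A=U_1\cup\dots\cup U_k$. Fix a copy $E_c$ and drop the index $c$. Let $B_l$ be the compression of $\Pi_{U_l}$ to this copy, numbered so that $B_1$ has the largest trace. Since $0\preceq B_l\preceq I$ and $B_l$ has rank at most $j$, there is a projector $R_l\succeq B_l$ of rank $j$ on the copy. Write
\[
S=\|Y\|^2,\qquad t_l=\langle Y,B_lY\rangle,\qquad p_l=\|R_lY\|^2 .
\]
Let $w_l^-$ and $w_l^+$ be the minimum and the maximum of $s^{z/2-1}$ over $s\in[S-p_l,S]$. Both endpoints of this interval are typical. As $\dist(Y,A)^2=S-\max_lt_l$, the mean value theorem gives
\[
\dist(Y,A)^z\ge(S-p_1)^{z/2}+\frac z2\,w_1^-(p_1-t_1)-\frac z2\sum_{l\ge2}w_l^+(t_l-t_1)_+ .
\]
By \eqref{eq:weight},
\[
\E\,w_1^-(p_1-t_1)\ge0.998\,\frac{j-\Tr B_1}{d}.
\]
For $l\ge2$, both $\E t_1$ and $\E t_l$ are at least $\Tr B_l/d$. Thus \eqref{eq:smallball} yields $\E\min\{t_1,t_l\}\ge0.01\Tr B_l/d$. Also $\E t_l\le1.001\Tr B_l/d$. Since $(t_l-t_1)_+=t_l-\min\{t_1,t_l\}\le t_l$, we get
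\[
\E\,w_l^+(t_l-t_1)_+\le1.002\,\E t_l-\E\min\{t_1,t_l\}\le0.998\,\frac{\Tr B_l}{d}.
\]
Consequently
\[
\E\dist(Y,A)^z\ge\E\|(I-R_1)Y\|^z+\frac{0.998\,z}{2d}\Big(j-\sum_l\Tr B_l\Big).
\]
The traces of all compressions to all copies add up to at most $kj$. So the last terms have a non-negative sum over $c$. Writing $R^{(c)}$ for the projector $R_1$ of the $c$-th copy, which depends on $A$ only, we conclude that
\begin{equation}\label{eq:decouple}
\sum_c\E\dist(Y_c,A)^z\ge\sum_c\E\|(I-R^{(c)})Y_c\|^z .
\end{equation}

\textbf{Step 3. The price of a wrong subspace.} Let $R$ be a projector of rank $j$ on $\R^d$. Let $\nu_1,\dots,\nu_{d-j}\ge0$ be the eigenvalues of the compression of $\Pi_V$ to the kernel of $R$. They sum to $\frac12\|R-\Pi_V\|_F^2$. The variable $\|(I-R)Y\|^2$ is distributed as $S_0+u$, where
\[
S_0=\frac1d\sum_{i=1}^{d-j}\zeta_i^2,\qquad u=\frac\alpha d\sum_{i=1}^{d-j}\nu_i\zeta_i^2 ,
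\]
and $\|(I-\Pi_V)Y\|^2$ is distributed as $S_0$. By the mean value theorem and \eqref{eq:weight},
\[
\E(S_0+u)^{z/2}-\E S_0^{z/2}\ge0.998\,\frac{z\alpha}{4d}\,\|R-\Pi_V\|_F^2 .
\]
Combine this with \eqref{eq:Dgauss}, \eqref{eq:decouple}, $Z\le1.001$ and $D^*\le D(V_1\cup\dots\cup V_k)$. For every $A\in\LL_{k,j}$ we obtain
\begin{equation}\label{eq:price}
D(A)-D^*\ge\frac{z\beta\Delta}{5kd}\sum_{c=1}^k\|R^{(c)}-\Pi_{V_c}\|_F^2 .
\end{equation}

\textbf{Step 4. Fano's inequality.} As $\beta$ varies, the reweighted Gaussian laws form an exponential family with statistic $H=d\|\Pi_Vy\|^2/2$. Let $Q_0$ be the uniform law on the sphere, which corresponds to the parameter $0$. By data processing,
\[
\KL(Q_V,Q_0)\le\int_0^\beta b\,\Var_b(H)\,db ,
\]
where $\Var_b$ is the variance under the reweighted law with parameter $b$. Before reweighting, $H$ has the law of $\chi_j^2/(2(1-b))$, and the fourth central moment of $\chi_j^2$ is $12j(j+4)\le60j^2$. By \eqref{eq:typical}, the reweighting density has $L_2$ norm at most $2$. The Cauchy--Schwarz inequality then gives $\Var_b(H)\le16j$. Hence $\KL(Q_V,Q_0)\le8\beta^2j$.

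The entropy estimate for the Grassmannian \citep[Proposition~8]{Pajor} provides, for $j\le d/2$, at least $e^{j(d-j)}$ subspaces whose projectors are $c_0\sqrt j$-separated in $\|\cdot\|_F$. Here $c_0>0$ is absolute. Draw $V_1,\dots,V_k$ independently and uniformly from this family. Given the other subspaces, the mutual information between $V_c$ and the sample is at most
\[
N\cdot\frac\Delta k\cdot8\beta^2j=8\beta_0^2j^2\le j^2 .
\]
Since $j(d-j)\ge4j^2$, Fano's inequality shows that any guess of $V_c$ is wrong with probability at least $1/2$. Apply this to the member of the family closest to the projector $R^{(c)}$ built from $\hat A$. We get $\E\|R^{(c)}-\Pi_{V_c}\|_F^2\ge c_0^2j/8$. By \eqref{eq:price}, the expected excess distortion averaged over $V_1,\dots,V_k$ is at least
\[
\frac{zc_0^2}{40M}\,\beta\Delta=\frac{zc_0^2\beta_0}{40M}\sqrt{\frac{\Delta kj}{N}} .
\]
Some choice of $V_1,\dots,V_k$ attains this value.
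\end{proof}

\section{Unbounded Distributions and Affine Flats}\label{sec:heavy}

We now drop the boundedness assumption. Let $\A$ be either $\LL_{k,j}$ or $\A_{k,j}$, let $D^*=\inf_{A\in\A}D(A)$, and write $f_A=\dist(\cdot,A)^z$. For $z=1$ the next result needs only two moments.

\begin{Theorem}\label{thm:heavy}
Suppose that $\E\|X\|^{2z}<\infty$. There is an estimator $\hat A_\delta\in\A$, which uses no knowledge of $P$, such that with probability at least $1-\delta$,
\[
D(\hat A_\delta)-D^*\lesssim4^z\sqrt{\E\|X\|^{2z}}\,\sqrt{\frac\Gamma N}.
\]
\end{Theorem}

\begin{framed}
\noindent\textbf{The estimator of Theorem~\ref{thm:heavy}.} Let $\ell=8\lceil\log\frac3\delta\rceil+1$, and assume for simplicity that $\ell$ divides $N$. Split the sample into $\ell$ equal blocks, and let $\MOM(f)$ be the median of the block averages of $f$. Take
\[
\hat A_\delta\in\argmin_{A\in\A}\MOM(f_A).
\]
\end{framed}

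The minimum is attained, because the flats may be taken from a compact family in the span of the sample. We use Lemma~2.3 of \citet{KKZ} in the following form. For a class $\mathcal F$ of square integrable functions and odd $\ell$, with probability at least $1-2e^{-\ell/8}$,
\begin{equation}\label{eq:mom}
\sup_{f\in\mathcal F}|Pf-\MOM(f)|\lesssim\E\sup_{f\in\mathcal F}\frac1N\sum_{i=1}^N\varepsilon_if(X_i)+\sqrt{\frac\ell N\sup_{f\in\mathcal F}\Var f(X)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Put $v=\sqrt{\E\|X\|^{2z}}$, which we may assume to be positive, and $\kappa=2^z$.

\textbf{Step 1.} As in Lemma~3.2 of \citet{KKZ}, we show that at least one of the fitted flats passes near the origin. The triangle inequality gives
\[
f_A(0)\le\kappa\big(f_A(x)+\|x\|^z\big),\qquad f_A(x)\le\kappa\big(f_A(0)+\|x\|^z\big).
\]
The set $\{0\}$ belongs to $\A$. Therefore
\[
f_{\hat A_\delta}(0)/\kappa\le\MOM(f_{\hat A_\delta})+\MOM(\|\cdot\|^z)\le2\MOM(\|\cdot\|^z).
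\]
Each block average of $\|X\|^z$ exceeds $4v$ with probability at most $1/4$. By Hoeffding's inequality, their median does so with probability at most $e^{-\ell/8}$. Outside this event, $\hat A_\delta$ belongs to
\[
\A'=\{A\in\A:f_A(0)\le8\kappa v\}.
\]
Every $A$ with $D(A)\le D(\{0\})$ has $f_A(0)\le2\kappa v$. Hence $D^*=\inf_{A\in\A'}D(A)$.

\textbf{Step 2.} For $A\in\A'$ we have $f_A\le F$, where $F(x)=\kappa(8\kappa v+\|x\|^z)$ satisfies $\sqrt{PF^2}\le9\kappa^2v$. Thus $f_A/F\in\G_k$ for the loss $\min\{1,r^z/F(x)\}$. Apply Lemma~\ref{lem:chain} with $F_i=F(X_i)$, use $B(g)^2\le4NP_NF^2$, and integrate the tail. This gives
\[
\E\sup_{A\in\A'}\frac1N\sum_i\varepsilon_if_A(X_i)\lesssim\kappa^2v\sqrt{\frac{K(\log N)^5}{N}} .
\]
Moreover, $\Var f_A(X)\le PF^2$. With probability at least $1-3e^{-\ell/8}\ge1-\delta$, both $\hat A_\delta\in\A'$ and \eqref{eq:mom} hold. On this event,
\[
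D(\hat A_\delta)-D^*\le2\sup_{A\in\A'}|Pf_A-\MOM(f_A)|\lesssim\kappa^2v\sqrt{\Gamma/N}.\qedhere
\]
\end{proof}

\begin{Remark}
For $\A=\LL_{k,j}$, the number of moments cannot be reduced. Take the distributions from the proof of Theorem~\ref{thm:lower} with $\Delta=kj/N$, and multiply the observations by $\Delta^{-1/p}$, where $z\le p<2z$. Then $\E\|X\|^p=1$, and the expected excess distortion is at least $c_z(kj/N)^{1-z/p}$. This rate is polynomially slower than $N^{-1/2}$.
\end{Remark}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:ball} and~\ref{thm:lower} answer the question of \citet{BLST} for all $k$ and $j$ and every fixed $z>0$, up to logarithmic factors. We have not tried to optimize these factors. For $z=2$ and $D^*$ of constant order, the bound of \citet{FMN} has a slightly smaller power of the logarithm, and for $k$-means the bound of \citet{CLS} is sharper.

Corollary~\ref{cor:coreset} is useful when the total sensitivity is small, which need not be the case for $k\ge2$ and $j\ge1$. Dimension-free analyses of importance sampling for clustering go back to \citet{HV} and \citet{BJKW}. For a single subspace, methods tailored to that problem give a better dependence on $j$; see \citet{WY}. Our statement covers any number of flats and any $z>0$.

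Some questions remain. The factor $1+z$ in our upper bound is not matched by the constant $c_z$, so the rate for $z$ growing with $N$ is not determined. The lower bound is proved for linear subspaces, and we have not extended it to affine flats. Finally, our estimators are exact minimizers of non-convex criteria, and we make no claim about computing them efficiently.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:select}}

The case $j=0$ is trivial. We use the theorem of \citet{GS}: for any finite family of vectors and any $r\ge j$, some $r$ or fewer of them span a subspace whose sum of squared distances to the family is at most $\frac{r+1}{r-j+1}$ times that of the best $j$-dimensional subspace. We apply it in rounds, a device familiar from column selection; see, e.g., \citet{CGKLPW}.

First put into $J$ at most $j$ indices whose vectors span all the $v_i$ lying in $U$. The claim is invariant under rescaling each vector, so we may assume that the others have $\dist(v_i,U)=1$. Suppose that $n$ of them remain to be treated. The theorem with $r=2j$ gives at most $2j$ of these whose span has a sum of squared distances at most $2n$. Fewer than $n/2$ of the $n$ vectors are at distance more than $2$ from this span. Add the chosen indices to $J$ and repeat with those vectors. The process ends after at most $1+\log_2N$ rounds.\qed

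\subsection*{Proof of Lemma~\ref{lem:net}}

\textbf{Step 1. Reduction to a packing problem.} Put $\tau=t/2$ and consider the pseudometric
\[
\mathrm d(g,g')=\max_{i\le N}\Big|\ln\big(g(x_i)+\tfrac1N\big)-\ln\big(g'(x_i)+\tfrac1N\big)\Big| .
\]
Since $e^\tau-1\le t$, the value vectors of a $\tau$-net for $\mathrm d$ form a valid set $\V_t$. The pointwise minima of $k$ elements of a $\tau$-net of $\G_1$ form a $\tau$-net of $\G_k$. A maximal $\tau$-separated family is a $\tau$-net. It thus suffices to show that every finite family $\mathcal P\subset\G_1$ with pairwise distances greater than $\tau$ satisfies
\begin{equation}\label{eq:pack}
\ln|\mathcal P|\lesssim\frac{(1+z)^2(j+1)}{t^2}(\log N)^2\log\frac Nt .
\end{equation}
Represent each member of $\mathcal P$ by a form $q$ as in \eqref{eq:q}. The points $x_i$, the centers $b$ and the ranges of the operators $T$ span a finite-dimensional subspace that is invariant under all these operators. We may therefore assume that $E$ is finite-dimensional.

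\textbf{Step 2. Removing the cancellation.} Fix one of these forms. Write
\[
q(x)=\|R(x-b)\|^2,\qquad R=\sqrt\lambda\,(I-T)^{1/2},\qquad r_i=\sqrt{q(x_i)} .
\]
Let $U$ be the range of $T$. Since $0\preceq T\preceq\Pi_U$, every $v\in E$ satisfies
\[
\sqrt\lambda\,\dist(v,U)\le\|Rv\|\le\sqrt\lambda\,\|v\| .
\]
Let $o$ be an index minimizing $r_i$. Then $\|R(x_i-x_o)\|\le2r_i$ for all $i$. Apply Lemma~\ref{lem:select} to the vectors $x_i-x_o$ and the subspace $U$, obtaining $J$ and $S$. Decompose
\[
x_i-x_o=a_i+y_i,\qquad a_i\in S,\quad y_i\perp S .
\]
The subspace $S$ and the vectors $a_i,y_i$ depend on $q$ only through the pair $(o,J)$. Put $u_i=R(a_i+x_o-b)$, so that $R(x_i-b)=u_i+Ry_i$. Expanding the square,
\begin{equation}\label{eq:expand}
q(x_i)=\langle u_i,u_i\rangle+2\langle Ru_i,y_i\rangle+\lambda\|y_i\|^2-\langle\lambda T,y_i\otimes y_i\rangle .
\end{equation}
We have $\sqrt\lambda\,\|y_i\|\le2\sqrt\lambda\dist(x_i-x_o,U)\le4r_i$, and hence $\|u_i\|\le r_i+\|Ry_i\|\le5r_i$. Therefore
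\begin{equation}\label{eq:sizes}
\|u_i\|^2\le25r_i^2,\qquad\|Ru_i\|\,\|y_i\|\le20r_i^2,\qquad\|\lambda T\|_F\,\|y_i\otimes y_i\|_F\le16\sqrt j\,r_i^2 .
\end{equation}

\textbf{Step 3. Two random projections.} Let $G$ have $m$ rows and independent $\mathcal N(0,1/m)$ entries. The usual $\chi^2$ tail bound and polarization give the Johnson--Lindenstrauss inequality for inner products: for fixed $u,v$ and $\eta\in(0,1)$,
\[
\mathbb P\big(|\langle Gu,Gv\rangle-\langle u,v\rangle|>\eta\|u\|\|v\|\big)\le4e^{-m\eta^2/8}.
\]
Set
\[
\epsilon=\frac{\tau}{2(1+z)},\qquad\eta=\frac\epsilon{162},\qquad m=\big\lceil8\eta^{-2}\ln(24N)\big\rceil .
\]
Let $G$ be such a matrix acting on $E$. Let $H$ be a matrix of the same kind with $(j+1)m$ rows, acting on the space of operators on $E$. Define
\[
\hat q_i=\|Gu_i\|^2+2\langle GRu_i,Gy_i\rangle+\lambda\|y_i\|^2-\big\langle H(\lambda T),H(y_i\otimes y_i)\big\rangle .
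\]
Apply the inequality to the $3N$ inner products in \eqref{eq:expand}, with accuracy $\eta$ for $G$ and $\eta/\sqrt{j+1}$ for $H$. By \eqref{eq:sizes} and the union bound, with probability at least $1/2$,
\[
|\hat q_i-q(x_i)|\le(25+40+16)\,\eta\,r_i^2=\frac\epsilon2\,q(x_i)\qquad\text{for all } i .
\]
In that case
\begin{equation}\label{eq:good}
e^{-\epsilon}q(x_i)\le\hat q_i\le e^\epsilon q(x_i)\qquad\text{for all } i .
\end{equation}
This probability bound holds for each member of $\mathcal P$. We now use the averaging argument of \citet{KKZ}: by Fubini's theorem, there is one pair $(G,H)$ for which \eqref{eq:good} holds for at least half of the members. Fix this pair and call these members \emph{good}.

\textbf{Step 4. Counting.} Put $n_0=\lfloor j(3+2\log_2N)\rfloor$. There are at most $N(N+1)^{n_0}$ pairs $(o,J)$. Fix one. For every member with this pair,
\[
\hat q_i=\|\Phi(a_i)\|^2+2\langle\Psi(a_i),Gy_i\rangle+\lambda\|y_i\|^2-\langle w,H(y_i\otimes y_i)\rangle ,
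\]
where $\Phi,\Psi\colon S\to\R^m$ are affine maps and $w\in\R^{(j+1)m}$. Only $\theta=(\Phi,\Psi,\lambda,w)$ depends on the member. Thus each $\hat q_i$ is a fixed polynomial of degree at most two in $\theta$, and the number of variables is at most
\[
p=2m(n_0+1)+1+(j+1)m\lesssim\frac{(1+z)^2(j+1)}{t^2}(\log N)^2 .
\]

Define the non-decreasing functions
\[
h_i(s)=\ln\Big(\rho\big(x_i,\sqrt{s_+}\big)+\frac1N\Big),\qquad s\in\R .
\]
For a good member, \eqref{eq:good} and the growth condition give
\[
|h_i(\hat q_i)-h_i(q(x_i))|\le z\epsilon/2\le\tau/4 .
\]
The values of $h_i$ lie in an interval of length $\ln(N+1)$. Split it into $L=\lceil2\ln(N+1)/\tau\rceil$ intervals of length at most $\tau/2$. Their preimages under $h_i$ are intervals with at most $L$ finite endpoints $s_{i,l}$ in total. The interval containing $h_i(\hat q_i)$ is determined by which of the inequalities $\pm(\hat q_i-s_{i,l})\ge0$ hold. If two good members agreed on all these inequalities for all $i$, their distance would be at most $\tau/4+\tau/2+\tau/4=\tau$. So distinct good members with the same pair $(o,J)$ have distinct patterns.

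By the Warren-type bound in \citet[Theorem~8.3]{AB}, $n\ge p$ polynomials of degree at most two in $p$ variables have at most $2(4en/p)^p$ such patterns. For $n<p$ there are at most $2^p$. Here $n\le2NL$, and therefore
\[
|\mathcal P|\le2\cdot N(N+1)^{n_0}\cdot2\,(8eNL)^p .
\]
Since $\ln(8eNL)\lesssim\log(N/t)$, this proves \eqref{eq:pack} and the lemma.\qed

\end{document}
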